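\documentclass[11pt,leqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newcommand{\C}{\mathbb{C}}\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ua}{\underline a}\newcommand{\ub}{\underline b}
\newcommand{\uc}{\underline c}\newcommand{\uq}{\underline q}
\newcommand{\ut}{\underline\tau}\newcommand{\uo}{\underline\omega}
\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
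\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Multiple elliptic gamma functions: arbitrary cones and a complete set of relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Winding's factorization of the generalized multiple elliptic gamma and multiple sine functions from good cones to all rational cones, and show that for generic parameters the elliptic gamma function of any other convex cone has no finite factorization. We then prove that the known modular properties are complete: every multiplicative identity among multiple elliptic gamma functions, of any orders and with any parameters, follows from periodicity, the difference equation and Narukawa's identity. Every polynomial identity among these functions reduces to multiplicative ones and to identities among theta functions.
\end{abstract}

\maketitle
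\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The subject of this paper is the set of functional equations of the \emph{multiple elliptic gamma functions} $G_r(z|\ut)$. Nishizawa \cite{Nis} introduced this hierarchy, whose first members are the theta function $G_0$ and the elliptic gamma function $G_1$ of Ruijsenaars \cite{Rui}. The function $G_r$ is meromorphic in $z$ and symmetric in $r+1$ non-real parameters $\ut$. Writing $\ut^-(j)$ for the tuple with $\tau_j$ left out, one has
\begin{align}
G_r(z+1|\ut)&=G_r(z|\ut),\tag{R1}\label{R1}\\
G_r(z+\tau_j|\ut)&=G_{r-1}(z|\ut^-(j))\,G_r(z|\ut).\tag{R2}\label{R2}
\end{align}
Felder and Varchenko \cite{FV} discovered a modular three-term relation for $G_1$. Narukawa \cite{Nar} extended it to the whole hierarchy: if $b_j/b_l\notin\R$ for $j\ne l$, then
\begin{equation}\tag{R3}\label{R3}
\prod_{j=1}^k G_{k-2}\Big(\frac z{b_j}\Big|\frac{\ub^-(j)}{b_j}\Big)=\exp\Big[-\frac{2\pi i}{k!}B_{k,k}(z|\ub)\Big],
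\end{equation}
with $B_{k,k}$ a multiple Bernoulli polynomial.

Tizzano and Winding \cite{TW,Win} replaced the positive orthant in the infinite product for $G_{r-1}$ by a cone $C\subset\R^r$. For $\im\ut$ in the interior of the dual cone $\check C$ this gives
\begin{equation}\label{eq:GCprod}
G^C_{r-1}(z|\ut)=\prod_{n\in C\cap\Z^r}\big(1-e^{2\pi i(z+n\cdot\ut)}\big)^{(-1)^{r-1}}\prod_{n\in C^\circ\cap\Z^r}\big(1-e^{2\pi i(-z+n\cdot\ut)}\big).
\end{equation}
The main theorem of \cite{Win} writes this function as a product with one modular transform of $G_{r-1}$ for each generating ray of $C$, and comes with a cone version of \eqref{R3}. It assumes that $C$ is \emph{good}. In the gauge theory computations where these functions arise \cite{QTWZ}, this is the assumption that the underlying toric space is smooth.

We answer two questions raised by that theorem: which cones admit a factorization, and what other identities exist.

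First, the factorization holds for \emph{every} rational cone (theorem \ref{thm:fact}):
\[
G^C_{r-1}(z|\ut)=\exp\Big[\frac{2\pi i}{(r+1)!}B^{\hat C}_{r+1,r+1}(z|\ut,-1)\Big]\prod_{\rho}G_{r-1}^{\hat C_\rho}\Big(\frac z{a_\rho}\Big|\frac{\ut^\rho}{a_\rho},-\frac1{a_\rho}\Big).
\]
Here $\rho$ runs over the generating rays, $C_\rho$ is the cone transverse to $\rho$, a hat denotes the product with $\R_{\ge0}$, and $(a_\rho,\ut^\rho)$ is a $GL_r(\Z)$-transform of $\ut$. Each factor is an explicit finite product of ordinary multiple elliptic gamma functions, and the only condition on $\ut$ is that the factors be defined. The generalized multiple sine function factorizes in the same generality (theorem \ref{thm:sine}). Rationality cannot be dropped: if $1,\tau_1,\dots,\tau_r$ are linearly independent over $\Q$ and \eqref{eq:GCprod} has any finite factorization, then $C$ is a rational polyhedral cone (theorem \ref{thm:irr}).

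Second, and this is our main result, the list \eqref{R1}--\eqref{R3} is complete. Consider any finite product
\[
\prod_j G_{r_j}(\alpha_jz+\beta_j|\ut_j)^{\pm1},\qquad \alpha_j\ne0,
\]
with arbitrary orders and arbitrary fixed parameters. If it has no zeros and poles, then it is the exponential of a polynomial, and this identity is a formal consequence of \eqref{R1}, \eqref{R2} and \eqref{R3} (theorem \ref{thm:mult}). The same theorem gives a test for this in terms of residues, and a formula for the polynomial. There is no genericity assumption, so no additional identities appear at special parameters such as algebraic ones. In the setting of \cite{Win}, every identity among $GL_r(\Z)\ltimes\Z^r$-transforms of $G_{r-2}$ is a product of cone identities and of identities whose factors share one period (proposition \ref{prop:rank}).

Finally we allow sums. Products of multiple elliptic gamma functions which are distinct modulo theta functions are linearly independent, even over the field of all meromorphic functions of at most quadratic growth (theorem \ref{thm:alg}). Thus every polynomial identity among the $G_r$ is assembled from \eqref{R1}--\eqref{R3} and identities among theta functions. Throughout, identities are identities of functions of $z$; we make no claims about special values such as those studied in \cite{BCG}.

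Section \ref{sec:prelim} collects the facts we use about the ordinary functions, and section \ref{sec:cones} those about cones. Sections \ref{sec:sine} and \ref{sec:gamma} contain the factorization theorems. Multiplicative relations are classified in section \ref{sec:mult} and algebraic relations in section \ref{sec:alg}.

\medskip
{\bf Remark:} Apart from \cite{Win}, the closest earlier results are those of Felder, Henriques, Rossi and Zhu \cite{FHRZ} in rank three and of Morain \cite{Mor1,Mor2} in any rank. In particular \cite[Theorem 1]{Mor1} contains the modular identity for simplicial cones of any determinant, and \cite{Mor2} treats degenerate configurations of their normals. These results construct identities, whereas theorems \ref{thm:irr}, \ref{thm:mult} and \ref{thm:alg} show that there are no others. We do not know of earlier results of the latter kind, even for $G_1$. Borrowed techniques are credited where they are used.

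\section{Multiple elliptic gamma functions and multiple sines}\label{sec:prelim}

We write $\e(z)=e^{2\pi iz}$ and apply functions to tuples entry by entry. Two non-zero complex numbers are \emph{parallel} if their ratio is real. A tuple is \emph{separated} if its entries are non-zero and no two of them are parallel.

\subsection{The ordinary functions}
Let $k\ge0$, $x=\e(z)$ and $q_j=\e(\tau_j)$ for $j=1,\dots,k$. If $\im\tau_j<0$ for $j\le l$ and $\im\tau_j>0$ for $j>l$, the multiple $q$-shifted factorial is
\begin{equation}\label{eq:qfac}
(x|\uq)_\infty=\prod_{n\in\Z_{\ge0}^k}\big(1-xq_1^{-n_1-1}\cdots q_l^{-n_l-1}q_{l+1}^{n_{l+1}}\cdots q_k^{n_k}\big)^{(-1)^l},
\end{equation}
and it is extended symmetrically in $\uq$. Expanding the logarithm gives
\begin{equation}\label{eq:qlog}
(x|\uq)_\infty=\exp\Big[-\sum_{n\ge1}\frac{x^n}{n\prod_j(1-q_j^n)}\Big],\qquad |x|<1 .
\end{equation}
The multiple elliptic gamma function is
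\[
G_{k-1}(z|\ut)=\big[(x|\uq)_\infty/(x^{-1}|\uq^{-1})_\infty\big]^{(-1)^{k-1}}.
\]
The multiple Bernoulli polynomials are given by $t^ke^{zt}/\prod_{j=1}^k(e^{b_jt}-1)=\sum_nB_{k,n}(z|\ub)t^n/n!$. For separated $\ub$ and $k\geq2$, identity \eqref{R3} is \cite[Theorem 7]{Nar}. We include $G_{-1}(z)=-\e(-z)$ in the hierarchy. Then \eqref{R2} holds also for $r=0$, and \eqref{R3} holds also for $k=1$, since $B_{1,1}(z|b)=z/b-1/2$.

For $\re b_j>0$ let $\zeta_k(s,z|\ub)=\sum_{n\in\Z^k_{\ge0}}(z+n\cdot\ub)^{-s}$ and $\Gamma_k=\exp(\partial_s\zeta_k|_{s=0})$ be the Barnes functions. The multiple sine $S_k(z|\ub)=\Gamma_k(z|\ub)^{-1}\Gamma_k(\sum_j b_j-z|\ub)^{(-1)^k}$ is meromorphic in $(z,\ub)$. For separated $\ub$, $k\ge2$ and either choice of sign, Narukawa \cite{Nar} proved
\begin{equation}\label{eq:Sk}
S_k(z|\ub)=\exp\Big[\pm(-1)^k\frac{\pi i}{k!}B_{k,k}(z|\ub)\Big]\prod_{j=1}^k\big(\e(\pm z/b_j)\,\big|\,\e(\pm\ub^-(j)/b_j)\big)_\infty .
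\end{equation}

\subsection{Exponential fractions}
For $v\in\C$ let $X^v$ be the function $t\mapsto e^{vt}$. The finite sums $p=\sum_v p_vX^v$ with $p_v\in\Z$ form a ring $\cA$, the group ring of $\C$. It acts on non-zero meromorphic functions by
\[
F^p(z)=\prod_vF(z+v)^{p_v}.
\]
For a tuple $\ub$ of non-zero numbers put $Q_{\ub}=\prod_j(1-X^{b_j})$. Let $\cR$ be the ring of all meromorphic functions of $t$ of the form $p/Q_{\ub}$. For $f\in\cR$ let $B[f](z)$ be the constant term of the Laurent series of $e^{zt}f(t)$ at $t=0$. In particular $B[X^v/Q_{\ub}]=(-1)^kB_{k,k}(z+v|\ub)/k!$ if $\ub$ has length $k$.

Let $a\neq0$ and $h=p/Q_{\ub}$, where no $b_j$ is parallel to $a$. We set
\begin{equation}\label{eq:blocks}
P_a[h]=\big(\e(z/a)\,\big|\,\e(\ub/a)\big)_\infty^{\,p},\qquad
\cG_a[h]=\frac{P_a[h]}{P_{-a}[h]}=\prod_vG_{k-1}\Big(\frac{z+v}a\Big|\frac{\ub}a\Big)^{(-1)^{k-1}p_v}.
\end{equation}
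By \eqref{eq:qlog}, for large $\im(z/a)$ we have
\begin{equation}\label{eq:Pseries}
P_a[h](z)=\exp\Big[-\sum_{n\ge1}\frac{\e(nz/a)}n\,h\Big(\frac{2\pi in}a\Big)\Big].
\end{equation}
Hence $P_{\pm a}[h]$ and $\cG_a[h]$ \emph{depend only on the values of $h$ at the points $2\pi in/a$, $n\in\Z-\{0\}$}. Raising \eqref{R3} to the power $(-1)^kp$ gives
\begin{equation}\label{eq:Nar}
\prod_{j}\cG_{b_j}\big[(1-X^{b_j})f\big]=\e(-B[f])\qquad\text{for } f=p/Q_{\ub},\quad \ub\text{ separated}.
\end{equation}

\begin{lemma}\label{lem:division}
(i) If $p\in\cA$ vanishes at $2\pi in/b$ for all $n\ge1$, then $1-X^b$ divides $p$ in $\cA$.\\
(ii) An element of $\cR$ without poles in $\C-\{0\}$ belongs to $\cA$.
\end{lemma}
\begin{proof}
We have $p(2\pi in/b)=\sum_vp_v\e(v/b)^n$. By the Vandermonde determinant, the $p_v$ sum to zero over each coset of $\Z b$. This is equivalent to divisibility by $1-X^b$. For (ii), use (i) to cancel the factors of the denominator one at a time.
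\end{proof}

\subsection{Divisors}
A \emph{divisor} is a function $D:\C\to\Z$ whose support meets every bounded set in finitely many points. We write it as a formal series $\sum_v D(v)X^v$, so that divisors form an $\cA$-module. We let $(\dv F)(v)$ be the order of $F$ at $z=-v$. Then $\dv F^p=p\dv F$.

A \emph{lattice} in $\C$ is a group $\Lambda=\Z a+\Z b$ with $(a,b)$ separated. The ideal $I_\Lambda=(1-X^a,1-X^b)$ of $\cA$ contains $1-X^\lambda$ for all $\lambda\in\Lambda$. Let $\cM$ be the multiplicative group generated by all functions $G_r(\alpha z+\beta|\ut)$ with $\alpha\ne0$, and all exponentials of polynomials in $z$.

\begin{lemma}\label{lem:kill}
For every $F\in\cM$ there are lattices $\Lambda_1,\dots,\Lambda_s$ such that $F^p=1$ for all $p\in I_{\Lambda_1}\cdots I_{\Lambda_s}$.
\end{lemma}
\begin{proof}
It suffices to treat generators. The exponential of a polynomial of degree $d$ is killed by $I_\Lambda^{d+1}$ for any $\Lambda$. For $F=\cG_a[X^v/Q_{\ub}]$ we have $F^{1-X^a}=1$ and $F^{Q_{\ub}}=-\e((z+v)/a)$. Since $\prod_jI_{\Z a+\Z b_j}\subset(1-X^a,Q_{\ub})$, the ideal $I_\Lambda^2\prod_jI_{\Z a+\Z b_j}$ kills $F$.
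\end{proof}

\section{Rational cones}\label{sec:cones}

A \emph{cone} is a closed convex cone $C\subset\R^r$ with non-empty interior $C^\circ$ and $C\cap(-C)=\{0\}$. It is \emph{rational} if it is generated by finitely many integer vectors, and \emph{standard} if it is generated by a basis of $\Z^r$. In this section $C$ is rational. We write $\Delta_1^C$ for the set of its extreme rays and $m_\rho$ for the primitive vector on $\rho\in\Delta_1^C$. Two rays are \emph{adjacent} if they span a two-dimensional face.

\subsection{Transverse cones and modular transformations}
Let $r\ge2$. For each ray $\rho$ choose $K_\rho\in GL_r(\Z)$ with rows $m_\rho,u_2,\dots,u_r$, and define $\pi_\rho:\R^r\to\R^{r-1}$ by $\pi_\rho(y_1m_\rho+\sum_{j\geq2} y_ju_j)=(y_2,\dots,y_r)$. The \emph{transverse cone} is the rational cone $C_\rho=\pi_\rho(C)$. Its extreme rays are the images of the rays adjacent to $\rho$. For $\uo\in\C^r$ we write
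\[
K_\rho\uo=(a_\rho,\uo^\rho),\qquad a_\rho=m_\rho\cdot\uo,\quad \uo^\rho\in\C^{r-1}.
\]
Then $n\cdot\uo-\pi_\rho(n)\cdot\uo^\rho\in\Z a_\rho$ for all $n\in\Z^r$.

\begin{definition}
We call $\uo$ \emph{admissible} if $(a_\rho,a_{\rho'})$ is separated whenever $\rho,\rho'$ are adjacent.
\end{definition}

Equivalently, for each $\rho$ we have $a_\rho\ne0$ and $m\cdot\uo^\rho/a_\rho\notin\R$ for all ray generators $m$ of $C_\rho$. The admissible set is open. It contains the dense set of those $\uo$ for which the whole tuple $\ua=(a_\rho)_{\rho}$ is separated.

If $C$ is good in the sense of \cite{Win}, then every $C_\rho$ is standard, and we can choose $K_\rho$ so that $C_\rho=\R_{\ge0}^{r-1}$. With this choice the formulas of sections \ref{sec:sine} and \ref{sec:gamma} reduce to those of \cite{Win}.

\subsection{Summing over cones}
Put $H_C(x)=\sum_{n\in C\cap\Z^r}x^n$, and define $H_{C^\circ}$ likewise. We use two classical facts \cite[Chapters 3 and 4]{BR}: there is a Laurent polynomial $p_C$ with integer coefficients such that
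\begin{equation}\label{eq:stanley}
H_C(x)=\frac{p_C(x)}{\prod_{\rho}(1-x^{m_\rho})},\qquad H_{C^\circ}(x)=(-1)^rH_C(x^{-1}).
\end{equation}
The second equality is Stanley's reciprocity, an identity of rational functions. If all $a_\rho\ne0$, we define
\[
f_{C,\uo}(t)=H_C(e^{t\uo})=\frac{p_C(e^{t\uo})}{Q_{\ua}(t)}\in\cR,\qquad B^C_{r,r}(z|\uo)=(-1)^rr!\,B[f_{C,\uo}](z).
\]
The latter is the generalized Bernoulli polynomial of \cite{Win}. The next lemma replaces the goodness condition.

\begin{lemma}\label{lem:transverse}
If $\ua$ is separated, then $(1-X^{a_\rho})f_{C,\uo}$ and $f_{C_\rho,\uo^\rho}$ take the same values at the points $2\pi in/a_\rho$, $n\in\Z-\{0\}$.
\end{lemma}
\begin{proof}
The fibre of $\pi_\rho:C\to C_\rho$ over a lattice point is a half-line in the direction $m_\rho$. So it contains exactly one lattice point $n$ with $n-m_\rho\notin C$. The series $(1-x^{m_\rho})H_C(x)$ is the sum over these points, and the substitution $x^n\mapsto y^{\pi_\rho(n)}$ turns it term by term into $H_{C_\rho}(y)$. The same substitution therefore turns $p_C(x)$ into
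\[
H_{C_\rho}(y)\prod_{\rho'\ne\rho}\big(1-y^{\pi_\rho(m_{\rho'})}\big).
\]
Now let $t\neq0$ satisfy $e^{a_\rho t}=1$, and put $x=e^{t\uo}$, $y=e^{t\uo^\rho}$. Then $x^n=y^{\pi_\rho(n)}$ for all $n\in\Z^r$, and $x^{m_{\rho'}}\ne1$ for $\rho'\ne\rho$. The claim follows.
\end{proof}

\section{Generalized multiple sine functions}\label{sec:sine}

\subsection{Definition}
Let $C$ be rational and $\re\uo\in\check C^\circ$. Following \cite{Win}, put $\zeta_r^C(s,z|\uo)=\sum_{n\in C\cap\Z^r}(z+n\cdot\uo)^{-s}$ and $\Gamma^C_r=\exp(\partial_s\zeta^C_r|_{s=0})$, make the same definitions for $C^\circ$, and set
\[
S_r^C(z|\uo)=\Gamma_r^C(z|\uo)^{-1}\,\Gamma_r^{C^\circ}(-z|\uo)^{(-1)^r}.
\]
Suppose that $C$ has $k$ rays and $p_C=\sum_n c_nx^n$. For large $\re s$ and $\re z$, \eqref{eq:stanley} gives
\begin{align*}
\zeta^C_r(s,z|\uo)&=\sum_nc_n\,\zeta_k(s,z+n\cdot\uo\,|\,\ua),\\
\zeta^{C^\circ}_r(s,z|\uo)&=(-1)^{r+k}\sum_nc_n\,\zeta_k\Big(s,z+\sum_\rho a_\rho-n\cdot\uo\,\Big|\,\ua\Big).
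\end{align*}
These formulas provide the analytic continuations needed in the definition, and they show that
\begin{equation}\label{eq:SCSk}
S^C_r(z|\uo)=\prod_nS_k(z+n\cdot\uo\,|\,\ua)^{c_n}.
\end{equation}

\subsection{Infinite product representation}

\begin{theorem}\label{thm:sine}
Let $C$ be any rational cone of dimension $r\ge2$, and let $\uo$ be admissible with $\re\uo\in\check C^\circ$. Then, for either choice of sign,
\[
S^C_r(z|\uo)=\exp\Big[\pm(-1)^r\frac{\pi i}{r!}B^C_{r,r}(z|\uo)\Big]\prod_{\rho\in\Delta_1^C}P_{\pm a_\rho}[f_{C_\rho,\uo^\rho}](z).
\]
\end{theorem}
\begin{proof}
Let $f=f_{C,\uo}$, and suppose first that $\ua$ is separated. Inserting \eqref{eq:Sk} into \eqref{eq:SCSk} yields
\[
S^C_r=e^{\pm\pi iB[f]}\prod_\rho P_{\pm a_\rho}[(1-X^{a_\rho})f].
\]
By lemma \ref{lem:transverse} and \eqref{eq:Pseries}, this is the asserted formula.

Now take any admissible $\uo$. By \eqref{eq:SCSk} and \eqref{eq:blocks}, both sides are finite products of exponentials, multiple sines and $q$-shifted factorials which are defined near $\uo$. For $z$ outside a countable set, all these factors are continuous and non-zero at $\uo$. The formula follows by density.
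\end{proof}

\section{Generalized multiple elliptic gamma functions}\label{sec:gamma}

\begin{definition}
For a rational cone $C\subset\R^r$, and $\ut\in\C^r$ with $m_\rho\cdot\ut\notin\R$ for all $\rho$, we put
\[
G^C_{r-1}(z|\ut)=\cG_1[f_{C,\ut}](z)^{(-1)^{r-1}}.
\]
\end{definition}

By \eqref{eq:Pseries} and \eqref{eq:stanley}, this agrees with \eqref{eq:GCprod} when $\im\ut\in\check C^\circ$. By \eqref{eq:blocks}, it is a finite product of ordinary multiple elliptic gamma functions. From \eqref{eq:Pseries} we also see that it is unchanged when an integer vector is added to $\ut$, and that
\begin{equation}\label{eq:scale}
G^C_{r-1}\Big(\frac za\Big|\frac{\uo}a\Big)=\cG_a[f_{C,\uo}](z)^{(-1)^{r-1}},\qquad G^C_{r-1}(-z|-\ut)=G^C_{r-1}(z|\ut)^{-1}.
\end{equation}

\subsection{Modularity and factorization}

\begin{proposition}\label{prop:modular}
For any rational cone $C$ of dimension $r\ge2$ and any admissible $\uo$,
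\[
\prod_{\rho\in\Delta_1^C}G^{C_\rho}_{r-2}\Big(\frac z{a_\rho}\Big|\frac{\uo^\rho}{a_\rho}\Big)=\exp\Big[-\frac{2\pi i}{r!}B^C_{r,r}(z|\uo)\Big].
\]
\end{proposition}
\begin{proof}
If $\ua$ is separated, apply \eqref{eq:Nar} to $f_{C,\uo}$. By lemma \ref{lem:transverse} it reads
\[
\prod_\rho\cG_{a_\rho}[f_{C_\rho,\uo^\rho}]=\e(-B[f_{C,\uo}]).
\]
Raise this to the power $(-1)^r$ and use \eqref{eq:scale}. The general case follows by continuity, as in theorem \ref{thm:sine}.
\end{proof}

For example, let $O_d=\{|y_1|+\dots+|y_d|\le y_0\}\subset\R^{d+1}$. For $d\ge3$ this cone is neither good nor simplicial, since each of its rays $e_0\pm e_j$ lies on $2^{d-1}>d$ facets. All its transverse cones are copies of $O_{d-1}$, and we obtain
\[
\prod_{j=1}^d\prod_\pm G_{d-1}^{O_{d-1}}\Big(\frac z{\omega_0\pm\omega_j}\Big|\frac{\uo^-(j)}{\omega_0\pm\omega_j}\Big)=\exp\Big[-\frac{2\pi i}{(d+1)!}B^{O_d}_{d+1,d+1}(z|\uo)\Big].
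\]

\begin{theorem}\label{thm:fact}
Let $C$ be any rational cone of dimension $r\ge2$, and put $\hat C=C\times\R_{\ge0}$, $\hat C_\rho=C_\rho\times\R_{\ge0}$. Let $\ut$ be admissible, write $K_\rho\ut=(a_\rho,\ut^\rho)$, and assume that no $a_\rho$ is real. Then, for either choice of sign,
\[
G^C_{r-1}(z|\ut)=\exp\Big[\pm\frac{2\pi i}{(r+1)!}B^{\hat C}_{r+1,r+1}(z|\ut,\mp1)\Big]\prod_{\rho\in\Delta_1^C}G_{r-1}^{\hat C_\rho}\Big(\pm\frac z{a_\rho}\Big|\pm\frac{\ut^\rho}{a_\rho},-\frac1{a_\rho}\Big).
\]
\end{theorem}
\begin{proof}
The rays of $\hat C$ are the rays $\rho$ of $C$, with transverse cones $\hat C_\rho$, and the last coordinate ray, with transverse cone $C$. The last ray is adjacent to all the others, and the remaining adjacencies are those of $C$. So our hypotheses say exactly that $(\ut,\mp1)$ is admissible for $\hat C$. Apply proposition \ref{prop:modular}. The last ray contributes $G^C_{r-1}(\mp z|\mp\ut)=G^C_{r-1}(z|\ut)^{\mp1}$. Solving for this factor and using \eqref{eq:scale} gives the result.
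\end{proof}

\begin{remark}
The hypotheses on $\ut$ hold precisely when all factors on the right are defined. Moreover, the theorem gives a factorization at \emph{every} $\ut$ where the left side is defined, because $\ut+n$ is admissible for some $n\in\Z^r$. Indeed, for $\rho\ne\rho'$ the imaginary part of $(a_\rho+m_\rho\cdot n)(\overline{a_{\rho'}}+m_{\rho'}\cdot n)$ is an affine function of $n$ with linear part $(\im a_\rho)m_{\rho'}-(\im a_{\rho'})m_\rho\ne0$, and finitely many hyperplanes do not cover $\Z^r$.
\end{remark}

\subsection{Cones that are not rational}
The product \eqref{eq:GCprod} converges for every cone, polyhedral or not. The last step of the following proof is close to the theorem of Kimura, Kuroda and Takahashi \cite{KKT} on the cone spanned by the support of a rational series.

\begin{theorem}\label{thm:irr}
Let $C\subset\R^r$ be any cone, let $\im\ut\in\check C^\circ$, and let $1,\tau_1,\dots,\tau_r$ be linearly independent over $\Q$. Then the function \eqref{eq:GCprod} belongs to $\cM$ if and only if $C$ is rational.
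\end{theorem}
\begin{proof}
We have seen that rationality suffices. Suppose that the function lies in $\cM$. Choosing a non-real $b_j$ in each lattice of lemma \ref{lem:kill}, we find that $Q=Q_{\ub}$ kills its divisor. We regard this divisor as a function on $\C/\Z$, and identify $\Z^r$ with a subgroup $L\subset\C/\Z$ through $n\mapsto n\cdot\ut$. The divisor is then $(-1)^{r-1}\chi_C+\chi_{-C^\circ}$, where $\chi$ denotes the indicator function of the lattice points of a set. Thus $Q\chi_C=\pm Q\chi_{-C^\circ}$. The right side is supported in a region $\im v\le c$, and such a region contains only finitely many points of the support of the left side. So $Q\chi_C$ has finite support.

Suppose that some $b_j$ has infinite order modulo $L$, and write $Q\chi_C=(1-X^{b_j})u$. The function $u$ is supported on finitely many cosets of $L$, so $u$ and $X^{Nb_j}u$ have disjoint supports for large $N$. Their difference is a multiple of $(1-X^{b_j})u$ and has finite support. Hence $u$ has finite support, and the factor $1-X^{b_j}$ can be dropped. Each remaining $b_j$ can be replaced by a positive multiple lying in $L$, which is non-zero because $b_j\notin\R$. We conclude that
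\begin{equation}\label{eq:ratH}
H_C(x)\prod_j(1-x^{n_j})\quad\text{is a Laurent polynomial for some }n_j\in\Z^r-\{0\}.
\end{equation}

The series $H_C(e^{-y})$ converges for $y\in\check C^\circ$. Let $y_0\in\partial\check C$, and choose $0\ne w\in C$ with $y_0\cdot w=0$. The cone contains a translate of $[0,1]^r$, and with it all further translates by positive multiples of $w$. These contain infinitely many lattice points $n$, on which $y_0\cdot n$ is bounded. By Fatou's lemma, $H_C(e^{-y})\to\infty$ as $y\to y_0$. Now \eqref{eq:ratH} forces $n_j\cdot y_0=0$ for some $j$.

So $\partial\check C$ lies in a finite arrangement of rational hyperplanes, and $\check C$ is a union of closed chambers of this arrangement. Being convex, it is generated by the finitely many integer generators of these chambers. Therefore $\check C$ is rational, and so is $C$.
\end{proof}

\section{Multiplicative relations}\label{sec:mult}

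\subsection{Formal products}
We first make precise what it means for an identity to follow from \eqref{R1}--\eqref{R3}. Let $\cS$ be the free $\cA$-module on symbols $[a;\ub]$, where $a\ne0$ and $\ub$ is an unordered, possibly empty, tuple of numbers in $\C-\R a$. We call $a$ the \emph{period} of the symbol. The homomorphism
\[
\Phi:\cS\to\cM,\qquad \Phi(p[a;\ub])=\cG_a[p/Q_{\ub}],
\]
sends $X^v[a;\ub]$ to $G_{k-1}(\frac{z+v}a|\frac{\ub}a)^{(-1)^{k-1}}$. So $\cS$ is the group of formal products of multiple elliptic gamma functions, written additively. Let $\cN\subset\cS$ be the submodule generated by the elements
\begin{equation}\label{eq:gens}
(1-X^a)[a;\ub],\qquad(1-X^c)[a;\ub,c]-[a;\ub],\qquad \nu_{\ub}=\sum_j[b_j;\ub^-(j)],
\end{equation}
where in the last one $\ub$ is separated. These are \eqref{R1}, \eqref{R2} and \eqref{R3}.

To $\xi\in\cS$ we also attach a function $\mu_\xi$ on $\C-\{0\}$, additive in $\xi$, by
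\[
\mu_{p[a;\ub]}(t)=\begin{cases}-p(t)/\big(aQ_{\ub}(t)\big)&\text{if } at\in2\pi i\Z,\\ 0&\text{otherwise.}\end{cases}
\]
We call $f\in\cR$ an \emph{integrand} for $\xi$ if at every $t\ne0$ it has at most a simple pole, with residue $\mu_\xi(t)$. The name refers to the contour integrals of \cite{Nar,Win}.

\begin{theorem}\label{thm:mult}
For $\xi\in\cS$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\Phi(\xi)$ has no zeros and no poles;
\item[(b)] $\xi\in\cN$;
\item[(c)] $\xi$ has an integrand.
\end{enumerate}
In this case $\Phi(\xi)=\exp(-2\pi iB[f])$ for every integrand $f$ of $\xi$.
\end{theorem}

\subsection{A normal form}
The periods occurring in $\xi$ may be parallel or satisfy any linear relations. We remove the parallel ones at the cost of passing to functions of higher order.

\begin{lemma}\label{lem:normal}
Every $\xi\in\cS$ is congruent modulo $\cN$ to an element
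\begin{equation}\label{eq:normal}
\sum_{j=1}^kp_j\,[b_j;\ub^-(j)],\qquad p_j\in\cA,\quad \ub\text{ separated}.
\end{equation}
\end{lemma}
\begin{proof}
The first two relations in \eqref{eq:gens} give
\[
[a;\ub,c]\equiv(1-X^{c+a})[a;\ub,c,c+a]\equiv(1-X^c)[a;\ub,c,c+a]\equiv[a;\ub,c+a].
\]
The numbers $c+na$, $n\in\Z$, are pairwise non-parallel. So any entry after the semicolon can be moved off any finite set of real lines through the origin.

Write $\xi=\sum_lg_l[a_l;\uc_l]$ with $g_l\in\cA$. Moving the entries one at a time, we may assume that the concatenation of all the $\uc_l$ is separated. Each $(a_l,\uc_l)$ is then separated, and we subtract $g_l\nu_{(a_l,\uc_l)}$ for every $l$. This leaves one symbol for each entry of each $\uc_l$, with that entry as its period. In particular the periods are now pairwise non-parallel.

Move the entries after the semicolons again, so that all periods and all these entries together form a separated tuple $\ub$. Every symbol now has the form $[b_j;\uc]$ with $\uc$ a subtuple of $\ub^-(j)$. By the second relation in \eqref{eq:gens} it is congruent to a multiple of $[b_j;\ub^-(j)]$.
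\end{proof}

The element \eqref{eq:normal} is congruent to $p\nu_{\ub}$, and so lies in $\cN$, as soon as there is a $p\in\cA$ with
\begin{equation}\label{eq:crt}
p\equiv p_j\mod(1-X^{b_j})\qquad\text{for all }j.
\end{equation}

\subsection{Expansions and their jumps}
Let $\lambda:\C\to\R$ be a real linear form which vanishes on no entry of $\uc$. Expand $(1-X^c)^{-1}$ as $\sum_{n\ge0}X^{nc}$ if $\lambda(c)>0$, and as $-\sum_{n<0}X^{nc}$ if $\lambda(c)<0$. This is the flipping of edges familiar from the Lawrence--Varchenko decomposition \cite{Law}. The first expansion minus the second is $\delta_c=\sum_{n\in\Z}X^{nc}$. Let $E_\lambda(\uc)$ be the product of the expansions over the entries of $\uc$. It is a divisor supported in $\{\lambda\ge0\}$, with finitely many terms in each half-plane $\{\lambda\le\text{const}\}$, and $Q_{\uc}E_\lambda(\uc)=1$. Definition \eqref{eq:qfac} says that
\[
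\dv P_a[1/Q_{\uc}]=\delta_aE_{\im(\cdot/a)}(\uc).
\]

Multiplying $z$, all entries of symbols and all exponents of $X$ by a common non-zero constant, and $t$ by its inverse, preserves all our statements. We may therefore assume that the finitely many entries under consideration have non-zero real parts. With $\epsilon$ the sign of $\re a$, define $\cA$-linear maps $U^\pm$ by
\[
U^\pm[a;\uc]=\epsilon\,\delta_a\,E_{\pm\epsilon\im(\cdot/a)}(\uc).
\]
Then $\dv\Phi(\xi)=U^+\xi-U^-\xi$, and $U^\pm$ kill the first two kinds of elements in \eqref{eq:gens}.

\begin{lemma}\label{lem:jump}
If $\ub$ is separated, then $U^+\nu_{\ub}=E_{\re}(\ub)-E_{-\re}(\ub)$.
\end{lemma}
\begin{proof}
Put $\lambda_s(v)=\im v+s\re v$ for $s\in\R$, and $s_j=-\im b_j/\re b_j$. The $s_j$ are distinct. If $\epsilon_j$ is the sign of $\re b_j$, then $\lambda_{s_j}$ is a positive multiple of $\epsilon_j\im(\cdot/b_j)$, and
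\begin{equation}\label{eq:lambda}
\lambda_s(b_j)=(s-s_j)\re b_j.
\end{equation}
As $s$ runs from $-\infty$ to $\infty$, the divisor $E_{\lambda_s}(\ub)$ changes from $E_{-\re}(\ub)$ to $E_{\re}(\ub)$. It is constant between the points $s_j$, and at $s_j$ it jumps by $\epsilon_j\delta_{b_j}E_{\lambda_{s_j}}(\ub^-(j))=U^+[b_j;\ub^-(j)]$.
\end{proof}

\subsection{Completeness of the relations}

\begin{proof}[Proof of theorem \ref{thm:mult}]
\emph{(b) implies (a), (c) and the formula.} Multiples of the first two kinds of elements in \eqref{eq:gens} have $\Phi=1$ and integrand $0$. The element $p\nu_{\ub}$ has the integrand $f=p/Q_{\ub}$, and $\Phi(p\nu_{\ub})=\e(-B[f])$ by \eqref{eq:Nar}. By additivity, every $\xi\in\cN$ has an integrand for which the formula holds. By lemma \ref{lem:division}(ii), two integrands differ by an element of $\cA$, and $B$ takes integer values on $\cA$. So the formula holds for every integrand.

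In view of this and lemma \ref{lem:normal}, we may assume for the remaining implications that $\xi$ has the form \eqref{eq:normal}. We have to solve \eqref{eq:crt}.

\emph{(c) implies (b).} If $f$ is an integrand, then $p=Q_{\ub}f$ has no poles in $\C-\{0\}$, so $p\in\cA$. Comparing residues shows that $p-p_j$ vanishes at $2\pi in/b_j$ for $n\ne0$. Lemma \ref{lem:division}(i) gives \eqref{eq:crt}.

\emph{(a) implies (b).} Keep the notation of lemma \ref{lem:jump}, order the entries so that $s_1<\dots<s_k$, and write $U_j^\pm=U^\pm[b_j;\ub^-(j)]$ and $Q=Q_{\ub}$. The hypothesis says that
\[
D:=\sum_jp_jU_j^+=\sum_jp_jU_j^- .
\]
For some constant $c$, each $p_jU_j^\pm$ is supported in the half-plane $\pm\lambda_{s_j}\ge-c$. Thus the first expression for $D$ bounds $\im v$ from below on its support, and the second bounds it from above:
\begin{equation}\label{eq:wedge}
|\im v|\le M(1+|\re v|)\qquad\text{whenever }D(v)\ne0,
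\end{equation}
for some $M$. Write $D=D_+-D_-$, with $D_+$ supported in $\re v\ge0$ and $D_-$ in $\re v<0$. Since $U_j^+$ is $b_j$-periodic, $QD=0$. Define
\[
p=QD_+=QD_- .
\]
The support of $p$ lies in a vertical strip, and within bounded distance of the region \eqref{eq:wedge}. So it is bounded, and $p\in\cA$.

A $b_j$-periodic divisor supported in a half-plane with vertical boundary is zero, because $\re b_j\ne0$. Hence multiplication by $Q$ is injective on divisors supported in such a half-plane, and $D_\pm=pE_{\pm\re}(\ub)$. Lemma \ref{lem:jump} now gives $D=p\sum_jU_j^+$, that is,
\[
\sum_jV_j=0,\qquad V_j=(p_j-p)U_j^+.
\]
We show by induction that every $V_j$ vanishes. Suppose $V_1=\dots=V_{j-1}=0$, fix $v\in\C$, and put $v_n=v-n\epsilon_jb_j$. For $l>j$, \eqref{eq:lambda} shows that $\lambda_{s_l}(v_n)\to-\infty$, so $V_l(v_n)=0$ for large $n$. Hence $V_j(v_n)=0$ for large $n$. Since $V_j$ is $b_j$-periodic, $V_j(v)=0$.

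Multiplying $V_j=0$ by $Q_{\ub^-(j)}$ gives $(p_j-p)\delta_{b_j}=0$. This says that the coefficients of $p_j-p$ sum to zero over each coset of $\Z b_j$, which is \eqref{eq:crt}.
\end{proof}

\subsection{Identities in a fixed dimension}
Lemma \ref{lem:normal} raises the orders of the functions involved. For the modular transforms considered in \cite{FV,Nar,Win}, one can return to the original order. Let $r\ge2$, and call $\uo\in\C^r$ \emph{generic} if $K\uo$ is separated for all $K\in GL_r(\Z)$. This excludes countably many real hypersurfaces, and it implies that $n\mapsto n\cdot\uo$ is injective on $\Z^r$. The fractions $1/Q_{K\uo}$ are exactly the functions $f_{C,\uo}$ of standard cones $C$.

\begin{proposition}\label{prop:rank}
Let $\uo$ be generic, and let $\xi$ be an integer combination of elements
\[
X^{n\cdot\uo}[(K\uo)_1;(K\uo)_2,\dots,(K\uo)_r],\qquad n\in\Z^r,\quad K\in GL_r(\Z).
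\]
If $\Phi(\xi)$ has no zeros and no poles, then
\[
\xi=\sum_l\pm X^{n_l\cdot\uo}\nu_{K_l\uo}+\sum_m\xi_m,\qquad n_l\in\Z^r,\quad K_l\in GL_r(\Z).
\]
Here $m$ runs over finitely many primitive vectors, $\xi_m$ is a combination of elements as above with periods $\pm m\cdot\uo$, and $\Phi(\xi_m)=1$.
\end{proposition}
\begin{proof}
By theorem \ref{thm:mult}, $\xi$ is a combination of elements \eqref{eq:gens}. Let $\sum_l g_l\nu_{\ub_l}$ be the part of the third kind, so that $f=\sum_l g_l/Q_{\ub_l}$ is an integrand. After rescaling, lemma \ref{lem:jump} gives
\[
D:=U^+\xi=Y_+-Y_-,\qquad Y_\pm=\sum_lg_lE_{\pm\re}(\ub_l).
\]
It follows that $D$ satisfies a bound \eqref{eq:wedge}, and that $Y_+$ differs by finitely many terms from the restriction of $D$ to $\re v\ge0$.

Identify $\Z^r$ with its image in $\C$. Splitting each $\delta_a$ in the definition of $U^+\xi$ into two halves, we write $D$ as an integer combination of indicator functions of the lattice points in translated standard cones. The generators of each cone are mapped into an open half-plane, so $|n|=O(1+|n\cdot\uo|)$ on it. With \eqref{eq:wedge} this gives $|n|=O(1+|\re n\cdot\uo|)$ on the support of $D$. If $\eta\in\Q^r$ is close enough to $\re\uo$, then $n\cdot\eta$ and $\re n\cdot\uo$ therefore have the same sign at all but finitely many points of this support. Cutting the cones by $n\cdot\eta\ge0$, we find that $Y_+$ is, up to finitely many terms, an integer combination of the lattice point series of rational polyhedra containing no lines.

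The series of such a polyhedron sums to a rational function of the form $\sum\pm x^n/\prod_{j=1}^r(1-x^{u_j})$, where in each term $u_1,\dots,u_r$ is a basis of $\Z^r$ \cite[Theorem 4.4]{BP}. Multiplying $Y_+$ by a common denominator, we conclude that $f$ differs by an element of $\cA$ from a sum $\sum_l\pm X^{n_l\cdot\uo}/Q_{K_l\uo}$. So $\xi'=\xi-\sum_l\pm X^{n_l\cdot\uo}\nu_{K_l\uo}$ has $\mu_{\xi'}=0$.

Let $\xi_m$ be the part of $\xi'$ with periods $\pm m\cdot\uo$. For primitive $m\ne\pm m'$ the ratio of $m\cdot\uo$ and $m'\cdot\uo$ is not rational, so the functions $\mu_{\xi_m}$ have disjoint supports. Hence they all vanish, and theorem \ref{thm:mult} with the integrand $0$ gives $\Phi(\xi_m)=1$.
\end{proof}

\section{Algebraic relations}\label{sec:alg}

Let $\Theta\subset\cM$ be the subgroup generated by the theta functions $G_0(\alpha z+\beta|\tau)$ and the exponentials of polynomials of degree at most two. Its elements satisfy many linear relations, such as the addition formulas. We show that these account for all linear relations in $\cM$.

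Let $\cF$ be the field of meromorphic functions on $\C$, and let $\cK$ be the subfield of those with Nevanlinna characteristic $T(R,F)=O(R^2)$. We need some standard facts \cite[Chapter 1]{Hay}. The field $\cK$ contains $z$, $\Theta$, all elliptic functions, and the Weierstrass functions $\sigma_\Lambda,\zeta_\Lambda$ of every lattice. It is stable under translations, as the Ahlfors--Shimizu form of $T$ shows. It is algebraically closed in $\cF$, because a root $F$ of a monic polynomial with coefficients $c_j$ satisfies $T(R,F)\le\sum_j T(R,c_j)+O(1)$. A non-zero element of $\cK$ has $O(R^2)$ zeros and poles in $|z|\le R$, and if it has none at all it is the exponential of a polynomial of degree at most two.

\begin{theorem}\label{thm:alg}
We have $\cM\cap\cK=\Theta$. Elements of $\cM$ which lie in distinct cosets of $\Theta$ are linearly independent over $\cK$.
\end{theorem}

Consequently an identity $F_1+\dots+F_n=0$ with $F_j\in\cM$ splits into one identity for each coset, of the form $F\cdot\sum_j\vartheta_j=0$ with $\vartheta_j\in\Theta$. The equalities $F_j=F\vartheta_j$ used here are multiplicative, so by theorem \ref{thm:mult} they follow from \eqref{R1}--\eqref{R3}. What remains is the theta function identity $\sum_j\vartheta_j=0$.

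\subsection{Divisors of quadratic growth}
Put $\|D\|=\limsup_{R\to\infty}R^{-2}\sum_{|v|\le R}|D(v)|$. This quantity is subadditive and invariant under translations. The next lemma is similar in spirit to the periodic decomposition theorem of Kari and Szabados \cite{KS}.

\begin{lemma}\label{lem:periodic}
If $\|D\|<\infty$ and $I_{\Lambda_1}\cdots I_{\Lambda_s}D=0$, then $D$ is a finite sum of divisors each of which is periodic under some lattice.
\end{lemma}
\begin{proof}
A divisor which is periodic under a lattice $L$ is a finitely supported function on $\C/L$, and $\|\cdot\|$ is a positive multiple of its $\ell^1$-norm. Cosets of two incommensurable lattices have only $O(R)$ common points in $|v|\le R$. So if $Z_0,\dots,Z_n$ are periodic under pairwise incommensurable lattices, then $\|Z_j\|\le\|Z_0+\dots+Z_n\|$. In particular the $Z_j$ are determined by their sum.

We use induction on $s$. For $s=0$ we have $D=0$. Otherwise let $\Lambda=\Lambda_1$, and apply the induction hypothesis to $(1-X^\lambda)D$ for two generators $\lambda$ of $\Lambda$. Intersecting commensurable lattices, we obtain pairwise incommensurable lattices $L_0,\dots,L_n$ with $L_0\subset\Lambda$ such that, for all $\lambda\in\Lambda$,
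\[
(1-X^\lambda)D=\sum_{j=0}^nZ_j(\lambda),\qquad Z_j(\lambda)\text{ is $L_j$-periodic},\qquad\|Z_j(\lambda)\|\le2\|D\|.
\]
By uniqueness,
\[
Z_j(N\lambda)=(1+X^\lambda+\dots+X^{(N-1)\lambda})Z_j(\lambda),\qquad(1-X^\lambda)Z_j(\lambda')=(1-X^{\lambda'})Z_j(\lambda).
\]

Fix $j\ge1$, and choose $\lambda\in\Lambda$ of infinite order modulo $L_j$. The sum of $Z_j(N\lambda)$ over an orbit of $\Z\lambda$ in $\C/L_j$ is $N$ times the corresponding sum for $Z_j(\lambda)$. It is also bounded in $N$, so it is zero. Hence $Z_j(\lambda)=(1-X^\lambda)D_j$ for a finitely supported function $D_j$ on $\C/L_j$. Multiplication by $1-X^\lambda$ is injective on such functions, so the second identity above gives $Z_j(\lambda')=(1-X^{\lambda'})D_j$ for all $\lambda'\in\Lambda$.

The divisor $D_0=D-\sum_{j\ge1}D_j$ thus satisfies $(1-X^\lambda)D_0=Z_0(\lambda)$ for all $\lambda\in\Lambda$. For $\lambda\in L_0$ we have $Z_0(N\lambda)=NZ_0(\lambda)$, and boundedness forces $Z_0(\lambda)=0$. So $D_0$ is $L_0$-periodic.
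\end{proof}

\subsection{Subspaces stable under translation}
Let $V$ be a $\Q$-vector space which is also an $\cA$-module. We let $c\in\C$ act on $\cF\otimes_\Q V$ by $T_c(g\otimes u)=g(z+c)\otimes X^cu$. The use of $z$ and $\zeta_\Lambda$ below to trivialize unipotent actions is classical; compare \cite{dS}.

\begin{lemma}\label{lem:descent}
Suppose that each vector of $V$ is killed by some product $I_{\Lambda_1}\cdots I_{\Lambda_s}$. Then every non-zero $\cF$-subspace $W\subset\cF\otimes V$ which is stable under all $T_c$ contains a non-zero element of $\cK\otimes V$.
\end{lemma}
\begin{proof}
For a product $J$ of ideals $I_\Lambda$, let $V_J$ be the submodule killed by $J$. For the empty product it is zero. Choose $J=I_\Lambda J'$ with as few factors as possible such that $W_J=W\cap(\cF\otimes V_J)$ contains some $w\ne0$. By minimality, $W_J$ injects into $\cF\otimes(V_J/V_{J'})$. Since $\Lambda$ acts trivially on $V_J/V_{J'}$, the vectors $T_\lambda w$, $\lambda\in\Lambda$, span a finite-dimensional $\cF$-subspace $W'\subset W$. The smallest subspace $V'\subset V$ with $W'\subset\cF\otimes V'$ is then finite-dimensional and stable under $\Lambda$.

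We claim that $\cK\otimes V'$ has a $\cK$-basis of $\Lambda$-invariant vectors. Let $\Lambda=\Z\lambda_1+\Z\lambda_2$, and split $\C\otimes V'$ into joint generalized eigenspaces. On one of them, $X^{\lambda_j}$ acts as $\chi_je^{N_j}$, with $\chi_j\in\C-\{0\}$ and commuting nilpotent operators $N_1,N_2$. By Legendre's relation, the periods of $z$ and of $\zeta_\Lambda$ are linearly independent. So there are $g_1,g_2\in\C z+\C\zeta_\Lambda$ such that $g_j(z+\lambda_l)-g_j(z)$ is $1$ for $j=l$ and $0$ otherwise. For the same reason there is a function $\phi=e^{\alpha z}\sigma_\Lambda(z-\beta)/\sigma_\Lambda(z)$ with $\phi(z+\lambda_j)=\chi_j\phi(z)$. The operator $\phi^{-1}\exp(-g_1N_1-g_2N_2)$ is invertible over $\cK$, and it maps a basis of the eigenspace to invariant vectors. This proves the claim.

Take a non-zero $w'\in W'$ with as few non-zero coordinates in this basis as possible, scaled so that one coordinate is $1$. For $\lambda\in\Lambda$, the vector $T_\lambda w'-w'\in W'$ has fewer non-zero coordinates, so it vanishes. Thus the coordinates of $w'$ are elliptic functions, and $w'\in\cK\otimes V$.
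\end{proof}

\subsection{Linear independence}
We conclude with the method of differentials of Ax \cite{Ax}, in the following form due to Rosenlicht \cite[Proposition 4]{Ros}. Let $k\subset K$ be fields of characteristic zero, let $c_1,\dots,c_n\in k$ be linearly independent over $\Q$, and let $u_1,\dots,u_n\in K-\{0\}$. If $\sum_j c_j\,du_j/u_j=0$ in the module of K\"ahler differentials $\Omega_{K/k}$, then each $u_j$ is algebraic over $k$.

\begin{proof}[Proof of theorem \ref{thm:alg}]
Let $F\in\cM\cap\cK$. By lemmas \ref{lem:kill} and \ref{lem:periodic}, $\dv F$ is an integer combination of cosets of lattices. Hence it is the divisor of some $\vartheta\in\Theta$. The quotient $F/\vartheta\in\cK$ has no zeros and poles, so it lies in $\Theta$. This proves $\cM\cap\cK=\Theta$. Since $\cK$ is algebraically closed in $\cF$, it follows that $\cM/\Theta$ is torsion-free.

Put $V=\Q\otimes_\Z(\cM/\Theta)$, and consider the $\cF$-linear map
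\[
\cF\otimes V\to\Omega_{\cF/\cK},\qquad g\otimes F\mapsto g\,dF/F.
\]
Translations are automorphisms of $\cF$ which preserve $\cK$. They therefore act on $\Omega_{\cF/\cK}$, and the kernel $W$ of this map is stable under all $T_c$. Suppose $W\ne0$. By lemmas \ref{lem:kill} and \ref{lem:descent}, $W$ contains a non-zero element of $\cK\otimes V$. After clearing denominators we can write it as $\sum_j c_j\otimes F_j$, with $c_j\in\cK$ linearly independent over $\Q$ and $F_j\in\cM-\Theta$. By Rosenlicht's result each $F_j$ is algebraic over $\cK$, so $F_j\in\cM\cap\cK=\Theta$. This contradiction shows that $W=0$.

Now take finitely many elements of $\cM$ in distinct cosets. Their classes generate a free abelian subgroup of $\cM/\Theta$. Let $F_1,\dots,F_n\in\cM$ represent a basis of it. Since $W=0$, the differentials $dF_j$ are linearly independent over $\cF$, and so the $F_j$ are algebraically independent over $\cK$. The given elements are distinct Laurent monomials in the $F_j$, multiplied by elements of $\Theta$. Hence they are linearly independent over $\cK$.
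\end{proof}

\begin{thebibliography}{99}
\bibitem{Ax} J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. 93 (1971), 252--268.
\bibitem{BP} A.~Barvinok and J.~Pommersheim, \emph{An algorithmic theory of lattice points in polyhedra}, in New Perspectives in Algebraic Combinatorics, MSRI Publ. 38 (1999), 91--147.
\bibitem{BR} M.~Beck and S.~Robins, \emph{Computing the Continuous Discretely}, Springer, 2007.
\bibitem{BCG} N.~Bergeron, P.~Charollois and L.~Garc\'ia, \emph{Elliptic units for complex cubic fields}, preprint, 2023.
\bibitem{dS} E.~de Shalit, \emph{Algebraic independence and difference equations over elliptic function fields}, arXiv:2207.13377.
\bibitem{FHRZ} G.~Felder, A.~Henriques, C.~Rossi and C.~Zhu, \emph{A gerbe for the elliptic gamma function}, Duke Math. J. 141 (2008), 1--74.
\bibitem{FV} G.~Felder and A.~Varchenko, \emph{The elliptic gamma function and $SL(3,\Z)\ltimes\Z^3$}, Adv. Math. 156 (2000), 44--76.
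\bibitem{Hay} W.~K.~Hayman, \emph{Meromorphic Functions}, Clarendon Press, 1964.
\bibitem{KS} J.~Kari and M.~Szabados, \emph{An algebraic geometric approach to Nivat's conjecture}, Inform. and Comput. 271 (2020).
\bibitem{KKT} S.~Kimura, S.~Kuroda and N.~Takahashi, \emph{The closed cone of a rational series is rational polyhedral}, J. Algebra 405 (2014).
\bibitem{Law} J.~Lawrence, \emph{Polytope volume computation}, Math. Comp. 57 (1991), 259--271.
\bibitem{Mor1} P.~L.~L.~Morain, \emph{Geometric families of multiple elliptic Gamma functions and arithmetic applications, I}, arXiv:2510.16515.
\bibitem{Mor2} P.~L.~L.~Morain, \emph{Geometric families of multiple elliptic Gamma functions and arithmetic applications, II}, arXiv:2602.06561.
\bibitem{Nar} A.~Narukawa, \emph{The modular properties and the integral representations of the multiple elliptic gamma functions}, Adv. Math. 189 (2004), 247--267; arXiv:math/0306164.
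\bibitem{Nis} M.~Nishizawa, \emph{An elliptic analogue of the multiple gamma function}, J. Phys. A 34 (2001), 7411--7421.
\bibitem{QTWZ} J.~Qiu, L.~Tizzano, J.~Winding and M.~Zabzine, \emph{Modular properties of full 5D SYM partition function}, arXiv:1511.06304.
\bibitem{Ros} M.~Rosenlicht, \emph{On Liouville's theory of elementary functions}, Pacific J. Math. 65 (1976), 485--492.
\bibitem{Rui} S.~N.~M.~Ruijsenaars, \emph{First order analytic difference equations and integrable quantum systems}, J. Math. Phys. 38 (1997), 1069--1146.
\bibitem{TW} L.~Tizzano and J.~Winding, \emph{Multiple sine, multiple elliptic gamma functions and rational cones}, arXiv:1502.05996.
\bibitem{Win} J.~Winding, \emph{Multiple elliptic gamma functions associated to cones}, arXiv:1609.02384.
\end{thebibliography}

\end{document}
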